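\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Capillary flows by powers of the Gauss curvature in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strictly convex hypersurfaces in the unit ball of $\R^{n+1}$ that meet the boundary sphere at a fixed angle $\theta$ and move with normal speed $K^\alpha$. For $0<\theta\le\pi/2$ and $\alpha>0$, every solution contracts to a boundary point. If $\alpha>\frac1{n+2}$, the rescaled solution converges smoothly to a shape depending only on $n,\alpha,\theta$. This shape is the unique capillary soliton in a half-space. It is rotationally symmetric, and it is spherical only for $\theta=\pi/2$. Both restrictions are sharp. For obtuse angles a solution need not contract to a point. For acute angles and $\alpha=\frac1{n+2}$, every solution collapses with a Type~II singularity, and the same holds for all smaller powers when $\cos^2\theta\ge\frac1{n+1}$.
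\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Firey \cite{Firey} asked what shape a convex stone approaches when it is worn away at a rate equal to its Gauss curvature $K$. For closed convex hypersurfaces in $\R^{n+1}$ moving with speed $K^\alpha$, the answer is known for all $\alpha\ge\frac1{n+2}$. Contraction to a point goes back to Tso \cite{Tso} and Chow \cite{Chow}. Andrews showed that the limit is a sphere for $n=2$, $\alpha=1$ \cite{And99}, and an ellipsoid for $\alpha=\frac1{n+2}$ \cite{And96}. For $\alpha>\frac1{n+2}$, the entropy estimates of Andrews \cite{And00}, Guan--Ni \cite{GN} and Andrews--Guan--Ni \cite{AGN} give convergence to a soliton. Brendle--Choi--Daskalopoulos \cite{BCD} proved that this soliton is round.

For hypersurfaces with boundary, the model result is Stahl's theorem \cite{Stahl} on mean curvature flow meeting a sphere or a plane orthogonally. Hirsch--Li \cite{HL} extended it to sufficiently convex surfaces on convex barriers. The work closest to ours is that of Luo--Wei--Zhou \cite{LWZ}. They treated the speed $K^\alpha$ in the unit ball with orthogonal contact, and obtained convergence to a hemisphere for $\alpha>\frac1{n+2}$. Acute contact angles $\theta$ were considered by Mei--Wang--Weng \cite{MWW}, in a half-space and for the modified speed $(1-\cos\theta\,\nu_{n+1})K$. The extra factor makes spherical caps self-similar. They proved convergence to a soliton, and the solitons of their flow are studied further in \cite{Sol}.

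In all of these problems the expected limit is part of a round sphere. This is no longer so if one keeps Firey's speed and takes $\theta\ne\pi/2$. No spherical cap shrinks homothetically, and reflection across the wall produces an edge, so the closed theory does not identify the limit. In this paper we find the limit for every acute angle and every superaffine power, and we show that the conclusion fails at both ends of this range.

\subsection{Main results}

Let $n\ge2$ and $\theta\in(0,\pi)$, and let $\B$ be the open unit ball in $\R^{n+1}$. A \emph{strictly convex $\theta$-capillary hypersurface} is a smooth compact hypersurface $M$ with positive principal curvatures and the following properties. Its interior lies in $\B$ and its nonempty boundary lies in $\Sph^n$. Together with a region $\Gamma\subset\Sph^n$ it bounds a convex body $\Omega$. Its outward normal satisfies $\ip X\nu=-\cos\theta$ on $\partial M$. We study families $M_t$ of such hypersurfaces with
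\begin{equation}\label{flow}
\begin{cases}
\ip{\partial_tX}\nu=-K^\alpha&\text{on }M_t,\\
|X|=1,\quad \ip X\nu=-\cos\theta&\text{on }\partial M_t,
\end{cases}
\end{equation}
where $\alpha>0$. This is a parabolic problem with an oblique boundary condition. By standard theory it has a unique maximal solution on an interval $[0,T)$, smooth for $t>0$.

Write $E=e_{n+1}$. A \emph{capillary soliton} is a smooth compact strictly convex hypersurface $\Sigma\subset\{x_{n+1}\ge0\}$ that bounds a convex body together with the plane $\{x_{n+1}=0\}$ and satisfies
\begin{equation}\label{soliton}
K^\alpha=\ip X\nu\ \text{ on }\Sigma,\qquad X_{n+1}=0,\quad \nu_{n+1}=\cos\theta\ \text{ on }\partial\Sigma .
\end{equation}

\begin{theorem}\label{thmA}
Let $0<\theta\le\frac\pi2$ and $\alpha>0$. Every solution of \eqref{flow} has $T<\infty$ and contracts to a point $x_*\in\Sph^n$ as $t\to T$.

Suppose also that $\alpha>\frac1{n+2}$. Then there is exactly one capillary soliton $\Sigma_{\alpha,\theta}$, and it is rotationally symmetric about the $x_{n+1}$-axis. After a rotation taking $x_*$ to $-E$, every solution satisfies
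\[
\big((1+n\alpha)(T-t)\big)^{-\frac1{1+n\alpha}}\,(M_t-x_*)\longrightarrow\Sigma_{\alpha,\theta}
\]
smoothly up to the boundary as $t\to T$.
\end{theorem}

For $\theta=\pi/2$ the soliton is the unit hemisphere, and we obtain a new proof of the theorem of \cite{LWZ}. For $\theta<\pi/2$ we call $\Sigma_{\alpha,\theta}$ the \emph{lens}. It is never a spherical cap, since on such a cap \eqref{soliton} would force the centre to be the origin.

The second theorem concerns the two ends of the range. We write $d(t)$ and $r(t)$ for the diameter and the inradius of the body $\Omega_t$ enclosed by $M_t$, and $A$ for the second fundamental form.

\begin{theorem}\label{thmB}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\theta<\frac\pi2$ and $\alpha=\frac1{n+2}$, or that $\theta<\frac\pi2$, $\cos^2\theta\ge\frac1{n+1}$ and $0<\alpha<\frac1{n+2}$. Then every solution of \eqref{flow} satisfies
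\[
\lim_{t\to T}\frac{d(t)}{r(t)}=\infty,\qquad
\limsup_{t\to T}\,(T-t)^{\frac1{1+n\alpha}}\max_{M_t}|A|=\infty .
\]
\item For each $\theta\in(\frac\pi2,\pi)$ and each $\alpha>0$, some solution of \eqref{flow} has $T<\infty$ and $\inf_{t<T}r(t)>0$.
\end{enumerate}
\end{theorem}

For acute angles with $\cos^2\theta\ge\frac1{n+1}$, the two theorems give a dichotomy covering every power and every initial hypersurface. All solutions converge to the lens if $\alpha>\frac1{n+2}$, and all solutions collapse otherwise. At the affine power this contrasts with the closed flow, where no solution collapses. We do not determine the asymptotic shape when $\theta=\pi/2$ and $\alpha\le\frac1{n+2}$, or the profile of the collapse in (i).

\subsection{Discussion of the proof}

Contraction to a point follows the scheme of \cite{Tso,LWZ}. The condition $\theta\le\pi/2$ gives the additional boundary terms the right sign.

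For the asymptotics, \cite{LWZ} flattens the sphere conformally, which introduces a curvature-dependent error into the speed. We stay in the ball and use the Gauss map. The support function then solves the unperturbed equation, but on a moving domain $U_t\subset\Sph^n$. On $\partial U_t$, the support function about any point $z$ equals the fixed function $-\cos\theta-\ip z\xi$. Subtracting the contribution of this function from the entropy of \cite{Firey,And00,GN,AGN} removes the term due to the motion of $\partial U_t$. The curvature of the wall enters only through an inequality of favourable sign. For $\alpha<1$ the resulting entropy is exactly monotone, and for $\alpha\ge1$ it is monotone up to an integrable error. No curvature estimate at the extinction scale is needed for this.

We then pass to Hausdorff limits, in the spirit of \cite{BG}, and show that they are weak solitons with positive support function. Positivity gives curvature bounds at the extinction scale. An integral identity of the type found by Chou--Wang \cite{CW} excludes weak solitons in the cases of Theorem~\ref{thmB}(i).

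The maximum principle of \cite{BCD} detects umbilic points, and so it is not suited to the lens. We use instead Steiner symmetrization of the polar body, which Saroglou \cite{Sar} applied to closed solitons. We take the polar about a point of a volume-bisecting hyperplane, and use the balancing condition for the surface area measure to show that this hyperplane contains the origin. Rotational symmetry follows. The profile equation can be written as a competitive planar system, which gives uniqueness.

\subsection{Organization of the paper}

Section~\ref{s2} contains the boundary identities and evolution equations, and Section~\ref{s3} proves contraction to a point. The entropy and the weak limits are treated in Section~\ref{s4}, the curvature bounds in Section~\ref{s5}, and uniqueness of the soliton in Section~\ref{s6}. Section~\ref{s7} completes the proofs of both theorems.

\section{Boundary geometry and evolution equations}\label{s2}

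Except in the proof of Theorem~\ref{thmB}(ii), we assume $0<\theta\le\pi/2$. By restarting the flow at a positive time, we may assume that it is smooth up to $t=0$. Positive constants $c,C$ depend only on $n,\alpha,\theta$ and the solution. Let $h_{ij}$ be the components of $A$, let $b^{ij}$ be the inverse matrix, and set
\[
G=K^\alpha,\qquad \Phi=\operatorname{tr}b,\qquad u_z=\ip{X-z}\nu,\qquad u=u_0,\qquad
\cL=\partial_t-\alpha Gb^{ij}\nabla_i\nabla_j .
\]
Here $\partial_t$ is the derivative along normal trajectories. If $\mu$ is the outward conormal of $\partial M_t$, then
\begin{equation}\label{Xmu}
X=\sin\theta\,\mu-\cos\theta\,\nu\qquad\text{on }\partial M_t .
\end{equation}

\subsection{Boundary identities}

\begin{lemma}\label{bd}
Along $\partial M_t$ the conormal is a principal direction. Let $e_1=\mu,e_2,\dots,e_n$ be a principal frame, and put $q_i=(1+\cos\theta\,\kappa_i)/\sin\theta$. Then
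\[
\nabla_\mu G=q_1G>0,\qquad \nabla_\mu\Phi<0,\qquad
\nabla_\mu u_z\ge\cot\theta\,\kappa_1u_z\quad\text{for }z\in\overline\B .
\]
\end{lemma}

\begin{proof}
Let $a\ge2$. Since $u$ is constant on $\partial M_t$, we have $0=\nabla_au=\sin\theta\,h_{1a}$. Differentiating \eqref{Xmu} gives $\nabla_a\mu=q_ae_a$. Differentiating $h_{1a}=0$ along the boundary and using the Codazzi equation, we obtain
\[
\nabla_\mu h_{aa}=q_a(\kappa_1-\kappa_a).
\]
A boundary point stays on the sphere, so it moves with velocity $-G\nu-G\cot\theta\,\mu$. The derivative of $u$ along this motion is
\[
0=-G+\sin\theta\,\nabla_\mu G-G\cos\theta\,\kappa_1,
\]
which is the first identity. It implies
\[
\frac{\nabla_\mu h_{11}}{\kappa_1}=\frac{q_1}\alpha-\sum_{a\ge2}q_a\frac{\kappa_1-\kappa_a}{\kappa_a},
\qquad
\nabla_\mu\Phi=-\frac{q_1}{\alpha\kappa_1}-\sum_{a\ge2}q_a\frac{(\kappa_1-\kappa_a)^2}{\kappa_1\kappa_a^2}<0 .
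\]
Finally,
\[
\nabla_\mu u_z=\kappa_1\ip{X-z}\mu=\kappa_1\Big(\cot\theta\,u_z+\frac{1-\ip Xz}{\sin\theta}\Big).\qedhere
\]
\end{proof}

\subsection{Interior evolution equations and regularity}

The following formulas do not involve the boundary condition; see \cite[Lemma~2.3 and the proof of Lemma~3.2]{LWZ}. With $\rho=(1-|X|^2)/2$,
\begin{align}
\cL G&=\alpha G^2H,& \cL u_z&=\alpha GHu_z-(1+n\alpha)G,\label{ev1}\\
\cL\Phi&\le-\alpha GH\Phi+n(n\alpha-1)_+G,& \cL\rho&=\alpha G\Phi+(1-n\alpha)Gu .\label{ev2}
\end{align}

\begin{lemma}\label{reg}
Let $M_t$, $0\le t\le\tau$, be a solution of the same problem in a ball of radius $\varrho\ge1$, and suppose $\Lambda^{-1}\le\kappa_i\le\Lambda$. Then $|\nabla^mA|\le C(m,n,\alpha,\theta,\tau,\Lambda)$ on $M_\tau$ for all $m$.
\end{lemma}

\begin{proof}
We use the following standard result \cite[Chapter~XIV]{Lie}, \cite{CM}. Consider a uniformly parabolic equation that is concave in the Hessian and smooth in all variables, with a smooth linear oblique boundary condition. A solution bounded in $C^{2,1}$ satisfies local $C^{2+\beta,1+\beta/2}$ estimates, in the interior and up to the boundary. Schauder theory then bounds all higher derivatives.

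In the interior this applies to the equation $\partial_th=-(\det B)^{-\alpha}$ for the support function, where $B=\overline\nabla^2h+hI$ and $\overline\nabla$ is the connection of $\Sph^n$.

At a boundary point $X_0$ we flatten the wall, as in \cite[Section~4 and Corollary~6.5]{LWZ}. The point $P=X_0-2\varrho\sin\theta\,\mu$ lies both on the wall and on the tangent plane at $X_0$. Apply the inversion with centre $P$ that fixes $X_0$. It maps the wall to a hyperplane, preserves the contact angle, and has derivatives near $X_0$ bounded independently of $\varrho$. It changes the Weingarten map by a positive factor and by a multiple of the identity proportional to $\ip{X-P}\nu$. This multiple vanishes at $X_0$, so it is as small as we wish on a backward parabolic neighbourhood of uniform size.

On that neighbourhood the image is uniformly convex. Its support function solves
\[
\partial_th=-\phi\det(B^{-1}+\omega I)^\alpha
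\]
on part of a fixed spherical cap, with $\overline\nabla_\eta h=\cot\theta\,h$ on the boundary of the cap, where $\eta$ is the outward conormal. Here $\phi>0$ and $\omega$ are smooth functions of $(\xi,h,\overline\nabla h)$, and $|\omega|$ is small. The function $-(\det B)^{-\alpha}$ is uniformly concave on compact sets of positive matrices. Hence the perturbed operator is concave on the relevant set, and the result quoted above applies.
\end{proof}

\section{Finite-time contraction to a boundary point}\label{s3}

\begin{lemma}\label{lower}
We have $T<\infty$, $\kappa_i\ge c$, and $d^2\le Cr$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bd}, neither the minimum of $G$ nor the maximum of $\Phi$ is attained on $\partial M_t$. Since $\cL G\ge n\alpha G^{2+1/(n\alpha)}$, the minimum of $G$ increases and $T$ is finite. In particular $H\ge c$. At a new maximum of $\Phi$, \eqref{ev2} gives $H\Phi\le C$. Hence $\Phi\le C$.

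Both faces of $\partial\Omega_t$ now have curvatures bounded below, and they meet along a convex edge. By Blaschke's rolling theorem for general convex bodies \cite[\S3.2]{Sch}, $\Omega_t$ is an intersection of balls of a fixed radius. It therefore contains the intersection of all such balls that contain a given diameter of $\Omega_t$. That set has inradius at least $cd^2$.
\end{proof}

\begin{lemma}\label{tso}
At each time, $G\le C\,d\,r^{-1-n\alpha}$.
\end{lemma}

\begin{proof}
Fix $t_1$ and a ball $B_{2\sigma}(z)\subset\Omega_{t_1}$ with $2\sigma=r(t_1)$. The bodies are nested, so $w=u_z-\sigma\ge\sigma$ for $t\le t_1$. Consider
\[
f=e^{\lambda\rho}G/w,\qquad \lambda=2/\sin^2\theta .
\]
This is the quotient of \cite{LWZ} with a larger weight. On the boundary $\nabla_\mu\rho=-\sin\theta$, so Lemma~\ref{bd} gives
\[
\nabla_\mu\log f\le q_1-\cot\theta\,\kappa_1-\lambda\sin\theta<0 .
\]
At a new interior maximum we have $\nabla\log G=\nabla\log w-\lambda\nabla\rho$, and \eqref{ev1} yields
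\[
0\le\cL\log f=\frac Gw\,(1+n\alpha-\alpha\sigma H)+\lambda\cL\rho
+\alpha Gb^{ij}\Big(\lambda^2\nabla_i\rho\nabla_j\rho-\frac{2\lambda}w\nabla_i\rho\nabla_jw\Big).
\]
Here $\Phi\le C$, $w\le2$, and $b^{ij}\nabla_jw=\ip{X-z}{e_i}$. Thus the last two terms are at most $CG/w$. It follows that $H\le C/\sigma$ at this point, and so $f\le C\sigma^{-1-n\alpha}$. The same bound holds at $t=0$. Since $w\le d(t_1)$ at time $t_1$, the lemma follows.
\end{proof}

\begin{proposition}\label{point}
The bodies $\Omega_t$ decrease to a point $x_*\in\Sph^n$, and $u_{x_*}>0$ on $M_t$ for all $t<T$.
\end{proposition}

\begin{proof}
If $r$ were bounded below, Lemmas~\ref{lower} and~\ref{tso} would bound the principal curvatures from both sides. By Lemma~\ref{reg} the solution would converge smoothly as $t\to T$, and it could be continued. Hence $r\to0$, and $d\to0$ by Lemma~\ref{lower}. The limit point is on $\Sph^n$ because $\partial M_t\subset\Sph^n$. Since $G>0$, this point lies in $\Omega_t\setminus M_t$. Strict convexity then gives $u_{x_*}>0$.
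\end{proof}

\section{Entropy and support-function bounds}\label{s4}

Rotate so that $x_*=-E$, and restart the flow so late that $d$ is small in terms of $n$ and $\theta$. Put
\[
R=|\Omega_t|^{\frac1{n+1}},\qquad s=-\log R\ge0,\qquad p=1-\frac1\alpha,\qquad \gamma=n+1+p=n+2-\frac1\alpha .
\]
We use $s$ and $t$ interchangeably as time variables. Lemma~\ref{lower} gives $d\le CR^{1/2}$, so
\begin{equation}\label{dint}
\int^\infty d\;ds<\infty .
\end{equation}

\subsection{The Gauss image}

The Gauss map embeds $M_t$ onto a domain $U_t\subset\Sph^n$. Let $\cC_\theta=\{\xi\in\Sph^n:\xi_{n+1}\ge\cos\theta\}$.

\begin{lemma}\label{gauss}
We have $\{\xi_{n+1}>\cos\theta+d\}\subset U_t\subset\cC_\theta$. Moreover $\mu_{n+1}\le-\frac12\sin\theta$ on $\partial M_t$, and $u<-\cos\theta$ in the interior of $M_t$.
\end{lemma}

\begin{proof}
On $\partial M_t$ we have $\nu_{n+1}=\cos\theta+u_{x_*}\in[\cos\theta,\cos\theta+d]$. By \eqref{Xmu}, $\sin\theta\,\mu_{n+1}\le-\sin^2\theta+2d$, which gives the bound on $\mu_{n+1}$.

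At an interior critical point of $\nu_{n+1}$ we have $\nu=\pm E$, and $\nu=-E$ is excluded by $u_{x_*}>0$. So the minimum of $\nu_{n+1}$ is attained on the boundary. Its maximum is not attained there, because $\nabla_\mu\nu_{n+1}=\kappa_1\mu_{n+1}<0$. Hence $E\in U_t$, and both inclusions follow.

At an interior critical point of $u$ we have $X=u\nu$. Since $X_{n+1}<0\le\nu_{n+1}$, this gives $u=-|X|\le-1+d<-\cos\theta$. Thus $u$ attains its maximum only on the boundary.
\end{proof}

From now on we regard $u_z$ and $K$ as functions on $U_t$. At fixed $\xi$ we have $\partial_tu_z=-K^\alpha$. Integrals over subsets of $\Sph^n$ are taken with respect to the standard measure $\sigma$. Note that $\cC_{\theta/2}\subset U_t$. Some $x\in\Omega_t$ satisfies $|x-x_*|\ge d/2$, and $(x-x_*)_{n+1}\ge0$. Consequently
\begin{equation}\label{big}
u_{x_*}\ge cd\quad\text{on a subset of $\cC_{\theta/2}$ of measure at least }c .
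\end{equation}

\subsection{Monotonicity}

Let $z=x_*$, or let $z$ be an interior point of $\Omega_{t_1}$ and consider only times $t\le t_1$. Set $k_z(\xi)=-\cos\theta-\ip z\xi$. By Lemma~\ref{gauss},
\[
0<u_z\le k_z\ \text{ on }U_t,\qquad u_z=k_z\ \text{ on }\partial U_t .
\]
Let $\varphi(\tau)=\tau^p/p$, or $\varphi(\tau)=\log\tau$ if $p=0$, and define
\[
D_z=\int_{U_t}\big(\varphi(k_z)-\varphi(u_z)\big),\qquad J_z=\int_{U_t}u_z^p .
\]
Since $k_z-u_z=-\cos\theta-u$, we have $D_z(0)\ge c$ uniformly in $z$.

Let $\pi_z$ be the probability measure on $U_t$ proportional to $u_zK^{-1}\sigma$, and let $f=Ku_z^{-1/\alpha}$. H\"older's inequality gives
\begin{equation}\label{ratio}
\cR_z:=\frac{\int f^{1+\alpha}\,d\pi_z}{\int f^\alpha\,d\pi_z\int f\,d\pi_z}
\ge\frac{\|f\|_{L^{1+\alpha}(\pi_z)}}{\|f\|_{L^1(\pi_z)}}\ge1 .
\end{equation}

\begin{lemma}\label{mono}
We have $dD_z/ds\ge J_z\cR_z$.
\end{lemma}

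\begin{proof}
The integrand of $D_z$ vanishes on $\partial U_t$, and $k_z$ is independent of time. Hence
\[
\frac{dD_z}{dt}=\int_{U_t}u_z^{-1/\alpha}K^\alpha,\qquad
\frac{ds}{dt}=\frac1{(n+1)|\Omega_t|}\int_{U_t}K^{\alpha-1}.
\]
By the divergence theorem,
\[
(n+1)|\Omega_t|=\int_{U_t}\frac{u_z}K+\int_{\Gamma_t}\big(1-\ip Xz\big)\ge\int_{U_t}\frac{u_z}K .
\]
The three relations together give the claim.
\end{proof}

If $p>0$ we use only $z=x_*$. Then $k_z=\xi_{n+1}-\cos\theta$, and we set
\[
I=\int_{\cC_\theta}k_z^p-pD_z=J_z+\int_{\cC_\theta\setminus U_t}k_z^p .
\]
By Lemma~\ref{gauss} and \eqref{big}, $J_z\ge cd^p$ and $I\le(1+Cd)J_z$. We define the entropy $\cE_z$ and an auxiliary factor $\Theta_z$ by
\[
(\cE_z,\Theta_z)=
\begin{cases}
\big(s+\frac1p\log D_z,\ \ J_z/(|p|D_z)\big),&p<0,\\[2pt]
\big(s-D_z/|\cC_\theta|,\ \ |U_t|/|\cC_\theta|\big),&p=0,\\[2pt]
\big(s+\frac1p\log I,\ \ J_z/I\big),&p>0 .
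\end{cases}
\]
In the first case $\Theta_z\ge1$. In the other two, $\Theta_z\ge1-Cd$. Lemma~\ref{mono} now reads
\begin{equation}\label{dE}
\frac{d\cE_z}{ds}\le1-\Theta_z\cR_z\le Cd .
\end{equation}
By \eqref{dint}, $\cE_z\le C$ uniformly in $z$ and $s$. For the case $p=0$ we also note that $\int_{U_t}|\log k_z|\le C$, because $k_z$ is affine and $\frac12\le|z|\le1$.

\begin{proposition}\label{ecc}
If $\alpha>\frac1{n+2}$, then $cR\le r\le d\le CR$.
\end{proposition}

\begin{proof}
Since $R^{n+1}\le Crd^n$, it suffices to bound $d$. If $p>0$, then $cd^p\le I\le CR^p$.

Let $p\le0$, and let $z$ be the centre of the John ellipsoid of $\Omega_t$. Let $g$ be the support function of this ellipsoid about $z$. Then $u_z\ge g\ge cd\,|\ip\xi e|$ for some unit vector $e$, and $\int_{\Sph^n}g^{-(n+1)}\le CR^{-(n+1)}$.

If $p=0$, the bound $\cE_z\le C$ gives $\int_{U_t}\log(u_z/R)\le C$. Hence $\log(d/R)\le C$.

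If $p<0$, it gives $J_z\ge|p|D_z\ge cR^p$. For $\Lambda>1$, the set $\{g\le\Lambda R\}$ has measure at most $C\Lambda R/d$. Applying H\"older's inequality on this set, we get
\[
cR^p\le\int_{\Sph^n}g^p\le C(\Lambda R)^p+CR^p\Big(\frac{\Lambda R}d\Big)^{\gamma/(n+1)} .
\]
Choose $\Lambda$ so that the first term on the right is absorbed. Since $\gamma>0$, we conclude that $d\le CR$.
\end{proof}

\subsection{Weak limits}

Let $\widehat\Omega_s=R^{-1}(\Omega_t-x_*)$. These bodies have volume one.

\begin{proposition}\label{weak}
Let $\alpha>0$. Suppose that $s_j\to\infty$ and that $\widehat\Omega_{s_j}$ converges in Hausdorff distance to a compact set $\Omega_\infty$ with support function $h$. Then $\Omega_\infty\subset\{x_{n+1}\ge0\}$ and $h>0$ on $\cC_\theta$. The surface area measure of $\Omega_\infty$ is the sum of a point mass at $-E$ and
\begin{equation}\label{weaksol}
S=\lambda\,h^{-1/\alpha}\,\sigma|_{\cC_\theta},\qquad\text{for some }\lambda>0 .
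\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of times.} We claim that $\cE_{x_*}$ is bounded below. For $p>0$ this follows from $I\ge cd^p\ge cR^p$. For $p\le0$, let $z_j$ be the centre of a largest ball in the body at time $s_j$. At that time $u_{z_j}\ge cR$, so $\cE_{z_j}(s_j)\ge-C$. By \eqref{dE}, $\cE_{z_j}(s)\ge-C$ for all $s\le s_j$. Letting $j\to\infty$, so that $z_j\to x_*$, proves the claim.

Now take $z=x_*$ and omit it from the notation $\cE,\Theta,\cR,J,\pi$. By \eqref{dint} and \eqref{dE}, the function $(\Theta\cR-1)_+$ is integrable in $s$. So there are times $s_j'\ge s_j$ with $s'_j-s_j\to0$ along which $\Theta\to1$ and $\cR\to1$. Since $\cE$ is bounded, $J$ is comparable to $R^p$ at these times. The bodies $\Omega_t$ are nested and the $\widehat\Omega_s$ have equal volumes, so $\widehat\Omega_{s'_j}\to\Omega_\infty$ as well. In the rest of the proof, $u_j$, $K_j$ and $U_j$ denote the support function, Gauss curvature and Gauss image of the curved face of $\widehat\Omega_{s'_j}$ that comes from $M_t$.

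\emph{Step 2. The equation where $h>0$.} Clearly $\Omega_\infty\subset\{x_{n+1}\ge0\}$ and $h(-E)=0$. The normals of the spherical face tend to $-E$. By weak continuity of surface area measures, $K_j^{-1}\sigma|_{U_j}$ converges weakly to a measure $S$ on $\cC_\theta$, and the surface area measure of $\Omega_\infty$ is $S$ plus a point mass at $-E$. In particular $\int_{U_j}u_j/K_j\to n+1$. Lemma~\ref{tso} gives $K_j\le C$, so
\begin{equation}\label{Slow}
S\ge c\,\sigma|_{\cC_\theta}.
\end{equation}
For $f_j=K_ju_j^{-1/\alpha}$, Step 1 shows that $\|f_j\|_{L^1(\pi)}$ stays between two positive constants. By \eqref{ratio} and the strict convexity of $\tau\mapsto\tau^{1+\alpha}$, we have $f_j/\|f_j\|_{L^1(\pi)}\to1$ in $L^1(\pi)$. After passing to a subsequence, this says that
\[
\int_{U_j}\big|\lambda u_j^p-u_j/K_j\big|\to0
\]
for some $\lambda>0$. Hence \eqref{weaksol} holds on $\{h>0\}$.

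The set $\{h=0\}$ is the normal cone of $\Omega_\infty$ at the origin. It is convex, and the surface area measure vanishes on its interior. By \eqref{Slow}, it meets $\cC_\theta$ in a $\sigma$-null set.

\emph{Step 3. Positivity.} We adapt the reflection argument of \cite{GN,MWW}. Every normal of $M_t$ has $\nu_{n+1}\ge0$. Hence $\Omega_\infty$ contains the vertical segment from each of its points down to $\{x_{n+1}=0\}$. Its projection $F\subset\R^n$ is therefore its bottom face. If $0$ is an interior point of $F$, then $h>0$ on $\cC_\theta$, and the proof is complete.

Suppose instead that $0\in\partial F$. The normal cone $N$ of $F$ at $0$ is nontrivial and contains no line. Let $e$ be the point of least norm in the convex hull of $N\cap\Sph^{n-1}$. Then $e\in N\setminus\{0\}$ and $\ip e\xi\ge0$ for all $\xi\in N$. Choose coordinates in which $e$ points along the $x_1$-axis. Then $\Omega_\infty\subset\{x_1\le0\}$, and $\xi_1\ge0$ wherever $h(\xi)=0$.

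Let $\xi^*$ denote the reflection of $\xi$ in $\{x_1=0\}$. The surface area measure has barycentre zero, so
\[
0=\int\xi_1\,dS\ge\lambda\int_{\cC_\theta\cap\{\xi_1>0\}}\xi_1\big(h(\xi)^{-1/\alpha}-h(\xi^*)^{-1/\alpha}\big).
\]
If $\xi_1>0$ and $x\in\partial\Omega_\infty$ has normal $\xi$, then $h(\xi^*)\ge h(\xi)-2x_1\xi_1\ge h(\xi)$. Thus equality holds throughout, and every boundary point with a normal in the interior of $\cC_\theta\cap\{\xi_1>0\}$ lies in $\{x_1=0\}$. Such points have a normal different from $e_1$, so they form an $\mathcal H^n$-null set. This contradicts \eqref{Slow}.
\end{proof}

Propositions~\ref{ecc} and~\ref{weak}, together with Blaschke's selection theorem, show that for $\alpha>\frac1{n+2}$ and $t$ close to $T$,
\begin{equation}\label{C0}
\max_{x\in\Omega_t}\ip{x-x_*}\xi\ge cR(t)\qquad\text{for all }\xi\in\cC_\theta .
\end{equation}

\section{Curvature estimates at the extinction scale}\label{s5}

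\begin{proposition}\label{curv}
If $\alpha>\frac1{n+2}$, then $c\le R\kappa_i\le C$ and $R^{m+1}|\nabla^mA|\le C_m$ for $t$ close to $T$.
\end{proposition}

\begin{proof}
Lemma~\ref{tso} and Proposition~\ref{ecc} give $G\le CR^{-n\alpha}$.

Next we bound the remaining time. Fix $t_1$ and put $z=x_*-4d(t_1)E/\sin\theta$. By Lemma~\ref{gauss}, $\ip{X-z}\mu<0$ on $\partial M_t$ for $t\ge t_1$. Hence $|X-z|$ attains its maximum in the interior, and comparison with a shrinking sphere centred at $z$ gives
\begin{equation}\label{time}
T-t_1\le CR(t_1)^{1+n\alpha}.
\end{equation}

For the lower speed bound we use a function familiar from the closed case \cite{AMZ}. For $z$ in the interior of $\Omega_{t_1}$, let
\[
\psi=u_z+(1+n\alpha)(t-t_1)G .
\]
Then $\psi>0$ at time $t_1$, and $\cL\psi=\alpha GH\psi$ by \eqref{ev1}. For $t>t_1$, Lemma~\ref{bd} gives $\nabla_\mu\psi>\cot\theta\,\kappa_1\psi$. So $\psi$ has no first zero, either in the interior or on the boundary. Optimizing in $z$ and using \eqref{C0}, we find
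\[
(1+n\alpha)(t-t_1)\,G\ge cR(t_1)-CR(t).
\]
Take $R(t_1)$ to be a large fixed multiple of $R(t)$. Then \eqref{time} yields $G\ge cR^{-n\alpha}$.

Finally, fix a late time $t_2$ and choose $t_1$ with $R(t_1)=2R(t_2)$. Rescale the flow on $[t_1,t_2]$ so that $R(t_2)=1$. Then $c\le G\le C$. The rescaled interval has length at least $c$, because the volume drops by a fixed amount. The product of the $n-1$ largest principal curvatures is at least $K\Phi/n$, so $H\ge c\Phi^{1/(n-1)}$. Thus \eqref{ev2} becomes
\[
\cL\Phi\le-c\,\Phi^{n/(n-1)}+C .
\]
Since $\nabla_\mu\Phi<0$, comparison with the corresponding ordinary differential equation bounds $\Phi$ on the second half of the interval, independently of its initial values. As $K\le C$, the principal curvatures are bounded from both sides there. Lemma~\ref{reg} gives the derivative estimates.
\end{proof}

\section{Uniqueness of the soliton}\label{s6}

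In this section $\gamma>0$, and $\Sigma$ is a capillary soliton. Its Gauss image is $\cC_\theta$. Let $Q$ be the body bounded by $\Sigma$ and its reflection in $\{x_{n+1}=0\}$. It is strictly convex and contains the origin in its interior. If $h$ is its support function, extended to be homogeneous of degree one, then its surface area measure is
\[
S_Q=\chi\,h^{-1/\alpha}\sigma,\qquad \chi(y)=\mathbf 1_{\{|y_{n+1}|\ge\cos\theta\,|y|\}} .
\]

\subsection{Rotational symmetry}

We begin with a one-dimensional inequality.

\begin{lemma}\label{oneD}
Let $g\ge0$ be a bounded upper semicontinuous function on $\R$ that is even and nonincreasing on $[0,\infty)$. Let $w$ be smooth, positive and convex on an interval $[-b,a]$ of positive length. Then
\[
(b-a)\big(g(a)w(a)-g(-b)w(-b)\big)+2\int_{-b}^a\tau g(\tau)w'(\tau)\,d\tau\ge0 .
\]
The inequality is strict if $w$ is strictly convex and $g>0$ on a subinterval.
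\end{lemma}

\begin{proof}
By the layer-cake formula we may assume that $g=\mathbf 1_{[-l,l]}$. We may also assume that $[\tau_0,\tau_1]=[-b,a]\cap[-l,l]$ is nonempty. Since $w'$ is nondecreasing,
\[
2\int_{\tau_0}^{\tau_1}\tau w'\,d\tau\ge(\tau_0+\tau_1)\big(w(\tau_1)-w(\tau_0)\big),
\]
with strict inequality if $w$ is strictly convex and $\tau_0<\tau_1$. This proves the claim when both of $a,-b$ lie in $[-l,l]$. It also proves it when neither does, since then $\tau_0+\tau_1=0$. If only $a$ lies in $[-l,l]$, the expression is at least
\[
(b-a)w(a)+(a-l)\big(w(a)-w(-l)\big)=(b-l)w(a)+(l-a)w(-l)\ge0 .
\]
The remaining case follows by reflection.
\end{proof}

\begin{proposition}\label{sym}
The soliton $\Sigma$ is rotationally symmetric about the $x_{n+1}$-axis. If $\theta=\pi/2$, it is the unit hemisphere.
\end{proposition}

\begin{proof}
We show that $Q$ is symmetric in $\{x_1=0\}$. The direction $e_1$ can be any horizontal direction. When $\theta=\pi/2$ we have $\chi\equiv1$, and it can be any direction at all. Both assertions then follow.

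Choose an interior point $z$ of $Q$ such that $\{x_1=z_1\}$ bisects the volume of $Q$. Let $h_z=h-\ip z\cdot$, and write the polar body $L=\{h_z\le1\}$ of $Q-z$ as
\[
L=\{(y_1,y'):\ y'\in L',\ -b(y')\le y_1\le a(y')\}.
\]
Define
\[
g(y)=\chi(y)|y|^{-\gamma},\qquad w(y)=(1+\ip zy)^{-1/\alpha}.
\]
On $L$ we have $1+\ip zy\ge h(y)$, so $w$ is positive and smooth there. On $\partial L$ we have $w=h^{-1/\alpha}$. For fixed $y'\ne0$, the function $g$ is even in $y_1$, nonincreasing in $|y_1|$, and strictly decreasing in $|y_1|$ where it is positive. The function $w$ is convex in $y_1$, and strictly so if $z_1\ne0$.

\emph{Step 1. Comparison of the two halves.} This step uses the convexity of polar volumes along shadow systems \cite{CG,MR}. For $0\le\lambda\le1$ and $x'\in\R^n$, put
\[
\Psi_\lambda(x')=\sup_{y'\in L'}\big((1-\lambda)a(y')+\lambda b(y')+\ip{x'}{y'}\big),\qquad
V(\lambda)=\int_{\R^n}\Psi_\lambda^{-(n+1)}\,dx' .
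\]
The function $\Psi$ is convex in $(\lambda,x')$, and $\Psi\ge c(1+|x'|)$. For any positive convex $\Psi$, the Borell--Brascamp--Lieb inequality \cite{Bor,BL} states that $1/V$ is convex. Now $1/\Psi_0(x')$ is the radial function of $Q-z$ at $(1,x')$, and $1/\Psi_1(x')$ is its radial function at $(-1,x')$. So $V(0)$ and $V(1)$ are $n+1$ times the volumes of the two halves of $Q$. They are equal, and hence $V(\lambda)\ge V(0)$ for all $\lambda$.

Let $y'(x')$ be the maximizer in $\Psi_0(x')$, which is unique for almost every $x'$. Then $\Psi_\lambda\ge\Psi_0+\lambda(b-a)(y'(x'))$. Letting $\lambda\to0$ in $V(\lambda)\ge V(0)$ gives
\begin{equation}\label{half0}
\int_{\R^n}(b-a)(y'(x'))\,\Psi_0^{-(n+2)}\,dx'\le0 .
\end{equation}

We rewrite this as an integral over $L'$. The point $Y=(1,x')/\Psi_0(x')$ lies on $\partial(Q-z)$. If $\xi$ is its normal, the dual point of $\partial L$ is $y=\xi/h_z(\xi)=(a(y'),y')$, and the normal of $L$ there is $Y/|Y|$. Computing the cone volume elements of the two bodies, we obtain
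\[
\Psi_0^{-(n+2)}\,dx'=Y_1\,h_z(\xi)\,dS_Q(\xi),\qquad dy'=Y_1\,h_z(\xi)^{-(n+1)}\,d\sigma(\xi).
\]
The ratio of these measures is $\chi(\xi)h_z(\xi)^{n+2}h(\xi)^{-1/\alpha}=g(y)w(y)$. Thus \eqref{half0} says that $\int_{L'}(b-a)\,(gw)(a,y')\,dy'\le0$. Adding the same inequality for the other half of $Q$ gives
\begin{equation}\label{half}
\int_{L'}(b-a)\big((gw)(a,y')-(gw)(-b,y')\big)\,dy'\le0 .
\end{equation}

\emph{Step 2. The bisecting hyperplane contains the origin.} For $\xi\in\Sph^n$ we have
\[
\int_0^{1/h_z(\xi)}\tau^{\frac1\alpha-1}\big(1+\tau\ip z\xi\big)^{-\frac1\alpha-1}\,d\tau=\alpha\,h(\xi)^{-1/\alpha}.
\]
Since $n+1-\gamma=\frac1\alpha-1$, integration in polar coordinates yields
\[
\int_Ly_1\,g\,\partial_{y_1}w\;dy=-z_1\int_{\Sph^n}\xi_1\,dS_Q=0 .
\]
Add twice this identity to \eqref{half}. The result is the integral over $y'$ of the expression in Lemma~\ref{oneD}, and it is nonpositive. If $z_1\ne0$, that expression is nonnegative for all $y'\neq0$ and positive on a set of positive measure. Hence $z_1=0$.

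\emph{Step 3. Symmetry.} By Step 2 we may take $z=0$, so that $w\equiv1$. Since $a+b>0$ in the interior of $L'$, the integrand in \eqref{half} is nonnegative. It therefore vanishes almost everywhere. By strict monotonicity, $a=b$ almost everywhere on the set where $g(a,y')>0$ or $g(-b,y')>0$. In other words, $h(\xi^*)=h(\xi)$ for almost every $\xi$ with $\chi(\xi)=1$. By continuity this holds for all such $\xi$, and these normals determine $Q$.
\end{proof}

\subsection{The profile equation}

\begin{proposition}\label{unique}
If $\alpha>\frac1{n+2}$, there is at most one capillary soliton.
\end{proposition}

\begin{proof}
By Proposition~\ref{sym}, we may assume that $\theta<\pi/2$ and that $\Sigma$ is rotationally symmetric. Let $v(\tau)=h(\tau e_1+E)$ for $0\le\tau\le\tan\theta$. The corresponding point of $\Sigma$ has height $v-\tau v'$ and distance $v'$ from the axis. Equation \eqref{soliton} becomes
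\begin{equation}\label{ode}
v''\Big(\frac{v'}\tau\Big)^{n-1}=v^{-1/\alpha}(1+\tau^2)^{-\gamma/2},\qquad v'(0)=0 .
\end{equation}
In integrated form, $(v')^n=n\int_0^\tau x^{n-1}v^{-1/\alpha}(1+x^2)^{-\gamma/2}\,dx$. By Gronwall's inequality, $v$ is determined by $v(0)$.

Put $\eta=\tau v'/v$ and $\zeta=\tau v''/v'$. The height is positive except on $\partial\Sigma$. So $\eta<1$ for $\tau<\tan\theta$, and $\eta=1$ at $\tau=\tan\theta$. Also $\tau\eta'=\eta(1-\eta+\zeta)>0$. We may therefore use $\eta\in(0,1)$ as the independent variable. Then \eqref{ode} gives
\begin{equation}\label{system}
\frac{d\log\tau}{d\eta}=\frac1{\eta(1-\eta+\zeta)},\qquad
\frac{d\zeta}{d\eta}=\frac{\zeta}{\eta(1-\eta+\zeta)}\Big(n-n\zeta-\frac\eta\alpha-\frac{\gamma\tau^2}{1+\tau^2}\Big).
\end{equation}
The first right-hand side is strictly decreasing in $\zeta$. Since $\gamma>0$, the second is strictly decreasing in $\tau$. As $\eta\to0$, we have $\zeta\to1$ and $\tau^2/\eta\to v(0)^{1+1/(n\alpha)}$.

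Suppose that two solitons have $v_1(0)>v_0(0)$. Then $\tau_1>\tau_0$ for small $\eta$. As long as this holds, $\delta=\zeta_1-\zeta_0$ satisfies
\[
\frac{d\delta}{d\eta}<P(\eta)\,\delta,
\]
where $P$ is continuous and $P\sim-n/(2\eta)$ as $\eta\to0$. If $\delta\ge0$ at some small $\eta$, then $\delta$ is positive and decreasing at all smaller values. This is incompatible with $\delta\to0$. So $\delta<0$ for small $\eta$, and $\delta$ stays negative while $\tau_1>\tau_0$.

By the first equation in \eqref{system}, $\tau_1/\tau_0$ increases while $\delta<0$. Both inequalities therefore persist on $(0,1)$, and $\tau_1>\tau_0$ at $\eta=1$. But both equal $\tan\theta$ there, which is a contradiction.
\end{proof}

\section{Convergence to the lens and sharpness}\label{s7}

Put $\ell(t)=\big((1+n\alpha)(T-t)\big)^{1/(1+n\alpha)}$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The first assertion is Lemma~\ref{lower} and Proposition~\ref{point}. Let $\alpha>\frac1{n+2}$. By Propositions~\ref{ecc} and~\ref{curv}, each sequence of times tending to $T$ has a subsequence along which $R^{-1}(M_t-x_*)$ converges smoothly up to the boundary. The limit is strictly convex and meets $\{x_{n+1}=0\}$ at the angle $\theta$. By Proposition~\ref{weak}, a dilate of it solves \eqref{soliton}.

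Spherical caps provide initial data for every $\theta$, so a capillary soliton exists. By Propositions~\ref{sym} and~\ref{unique}, it is rotationally symmetric and unique. Let $m^{n+1}$ be the volume it encloses. Every subsequential limit equals $m^{-1}\Sigma_{\alpha,\theta}$, so the whole family converges.

On the limit, $K^\alpha=m^{1+n\alpha}\ip X\nu$, and the integral of $\ip X\nu$ is $n+1$. Therefore
\[
\frac d{dt}R^{1+n\alpha}=-\frac{1+n\alpha}{n+1}\,R^{n\alpha-n}\int_{M_t}K^\alpha\longrightarrow-(1+n\alpha)\,m^{1+n\alpha}.
\]
Hence $R/\ell\to m$, which gives the stated normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Suppose that $d/r$ stays bounded along a sequence of times tending to $T$. Proposition~\ref{weak} then provides a body $\Omega_\infty$ satisfying \eqref{weaksol}, with $h$ positive and Lipschitz on $\cC_\theta$. For almost every $\xi\in\cC_\theta$, the support point is $X=\overline\nabla h+h\xi$, and
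\[
\operatorname{div}\big(h^p\,\xi_{n+1}\overline\nabla\xi_{n+1}\big)
=h^p\big(1-\gamma\xi_{n+1}^2\big)+p\,h^{-1/\alpha}X_{n+1}\xi_{n+1}.
\]
The divergence theorem on $\Omega_\infty$ gives $\int X_{n+1}\xi_{n+1}\,dS=|\Omega_\infty|=\frac1{n+1}\int h\,dS$. Integrating the identity above over $\cC_\theta$, we obtain
\[
\gamma\int_{\cC_\theta}h^p\Big(\xi_{n+1}^2-\frac1{n+1}\Big)=\sin\theta\cos\theta\int_{\partial\cC_\theta}h^p>0 .
\]
This is impossible if $\gamma=0$. It is also impossible if $\gamma<0$ and $\cos^2\theta\ge\frac1{n+1}$. Hence $d/r\to\infty$.

Now suppose that $\kappa_i\le C/\ell$ for all $t$ near $T$. Integrating $\partial_tu_{x_*}=-K^\alpha$ up to time $T$ gives $u_{x_*}\le C\ell$ on $\cC_{\theta/2}$. By \eqref{big}, $d\le C\ell$.

On the other hand, the principal radii are at least $c\ell$. So the height of the support point drops by at least $c\ell$ along a meridian from $E$ to $\partial\cC_{\theta/2}$. Hence $u_{x_*}(E)\ge c\ell$. As $u_{x_*}$ is $d$-Lipschitz, $u_{x_*}\ge c\ell$ on a fixed neighbourhood of $E$. Therefore
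\[
(n+1)|\Omega_t|\ge\int_{U_t}u_{x_*}/K\ge c\ell^{n+1}.
\]
It follows that $d/r$ is bounded, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
Fix a small $\varepsilon\in(0,\theta-\frac\pi2)$. Take an arc of a unit circle joining $-E$ to $-E+2\sin\varepsilon\,E$, and rotate it about the $x_{n+1}$-axis. This bounds a spindle $W$ with $W\setminus\{-E\}\subset\B$. Away from its two vertices, $\partial W$ has $K>1$. For small $\delta>0$, put
\[
W_t=W+(t-\delta)E,\qquad 0\le t\le\delta .
\]
On $\partial W_t\cap\Sph^n$, for $t<\delta$, the product $\ip X{\nu_W}$ is close to $\sin\varepsilon$. So $\ip X{\nu_W}<-\cos\theta$ there.

To construct $M_0$, shrink $W_0$ slightly and intersect it with $\overline\B$. Round off the upper vertex. Then bend the last piece of the profile towards the axis until it meets the sphere at the angle $\theta$. This gives a strictly convex $\theta$-capillary hypersurface with $\Omega_0\subset\operatorname{int}W_0$. Moreover $\Omega_0$ contains a closed ball in $\B$ whose radius is independent of $\delta$.

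We claim that $\Omega_t\subset\operatorname{int}W_t$ for $t<\min\{T,\delta\}$. Consider a first point of contact. It is not a vertex of $W_t$, since the lower vertex is outside $\overline\B$ and $M_t$ is smooth. At an interior point of $M_t$, the inward speed of $M_t$ exceeds $1$, while that of $\partial W_t$ is at most $1$. This is impossible at a first contact. At a point of $\Sph^n$, the normal $\nu_W$ equals $X$ or lies on the shorter arc from $\nu$ to $X$. Then $\ip X{\nu_W}\ge-\cos\theta$, which is also impossible. This proves the claim.

Since $W_\delta$ meets $\Sph^n$ in a single point, we must have $T\le\delta$. Comparison with the shrinking sphere that starts from the fixed ball shows that $r$ stays bounded below on $[0,T)$ if $\delta$ is small.
\end{proof}

\end{document}
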